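\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\DeclareMathOperator{\diver}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nm}[2]{\lVert #1\rVert_{#2}}
\newcommand{\hn}[2]{\lVert #1\rVert_{\dot H^{#2}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title{A Short Proof of Local Convergence for Wasserstein\\
Gradient Flows of Kernel Mean Discrepancies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
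We give a short, self-contained proof of the theorem of Chizat, Colombo, Colombo, and Fern\'andez-Real on the local polynomial convergence of the Wasserstein gradient flow of $\frac12\hn{\mu-\nu}{-s}^2$ on the $d$-dimensional torus, for all $s>1$ and initial data in $H^\gamma$, $\gamma>d/2$. We weight the top-order Sobolev energy by the inverse of the evolving density. This cancels the transport term and gives the principal term a sign. Combining powers of the weighted energy and of the discrepancy then yields a Lyapunov functional. Kato--Ponce and Gagliardo--Nirenberg inequalities are replaced by one application of Young's inequality for sequences, and the regularity required of the target drops from $H^{\gamma+s}$ to $H^{\gamma+1}$. We also show that the time scale of the decay must depend on the initial discrepancy, and we obtain the optimal dependence.
\end{abstract}

\section{Introduction}

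Let $\T^d=\R^d/\Z^d$, and write $\mathscr P$ for the probability measures on $\T^d$, which we identify with their densities. Fix $s>1$ and a target $\nu\in\mathscr P$. The \emph{Kernel Mean Discrepancy} (KMD) associated with the Riesz kernel of order $s$ is $\frac12\hn{\mu-\nu}{-s}^2$, and its Wasserstein gradient flow from $\bar\mu\in\mathscr P$ is
\begin{equation}\label{eq:PDE}
\partial_t\mu+\diver(\mu v)=0\quad\text{in }(0,T)\times\T^d,\qquad
v_t=-\nabla(-\Delta)^{-s}(\mu_t-\nu),\qquad \mu_0=\bar\mu .
\end{equation}

\paragraph{Motivations.}
Flows of this kind model the training of wide shallow neural networks \cite{CB18} and of generative models \cite{AKSG19}. In both settings one asks how fast $\mu_t$ approaches $\nu$. The energy is in general not geodesically convex, so the abstract theory of gradient flows gives no rate.

\paragraph{Quantitative convergence.}
In the Coulomb case $s=1$, a maximum principle leads to exponential convergence for positive data \cite{BV25,CCCF26a}. This tool is lost for $s>1$. The main result of Chizat, Colombo, Colombo, and Fern\'andez-Real \cite[Theorem 1.4]{CCCF26a} is that regular positive data with small discrepancy still converge, at a sharp polynomial rate. The same authors later applied their method to Stein variational gradient flow \cite{CCCF26b}. For the uniform target, Lin and Rigollet \cite{LR26} proved a global $o(t^{-1})$ rate for a class of $C^2$ kernels, and sharp rates for \eqref{eq:PDE} near equilibrium in Besov spaces. Obstructions to global rates are given in \cite{RSW26}. For general targets we know of no proof other than the original one. The purpose of this paper is to give a simpler one.

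\subsection{Well-posedness results}

Throughout, $s>1$ and $\gamma>d/2$ are real numbers. A \emph{solution} is a weakly continuous curve $\mu:[0,T)\to\mathscr P$ that belongs to $L^\infty_{\loc}([0,T);H^\gamma)$ and satisfies \eqref{eq:PDE} in distributions. It is \emph{maximal} if it does not extend to a solution on a longer interval. The curve in \cite[Theorem 1.4]{CCCF26a} is a maximal solution in this sense. The following statement is contained in the theory for rough data of \cite[Section 2]{CCCF26a}. We include a direct proof so that nothing is borrowed from there.

\begin{prop}[Local well-posedness]\label{prop:lwp}
For $\bar\mu,\nu\in\mathscr P\cap H^\gamma$, equation \eqref{eq:PDE} has a unique maximal solution. If its existence time $T$ is finite, then $\sup_{t<T}\hn{\mu_t}{\gamma}=\infty$.
\end{prop}

\subsection{Convergence results}

We leave aside the case $\bar\mu=\nu$, in which the solution is stationary.

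\begin{thm}[Local convergence to the target]\label{thm:main}
Let $s>1$, $\gamma>d/2$, and $\alpha,M>0$. There are $C,\delta>0$, depending only on $d,s,\gamma,\alpha,M$, with the following property. Suppose that $\bar\mu,\nu\in\mathscr P$ satisfy
\[
\bar\mu,\nu\ge\alpha,\qquad \nm{\bar\mu}{H^\gamma}+\nm{\nu}{H^{\gamma+1}}\le M,\qquad 0<\hn{\bar\mu-\nu}{-s}\le\delta .
\]
Then the maximal solution of \eqref{eq:PDE} is global, and for all $t\ge0$,
\begin{gather}
\hn{\mu_t-\nu}{\gamma}\le C\hn{\bar\mu-\nu}{\gamma},\label{eq:high}\\
\hn{\mu_t-\nu}{-s}\le\hn{\bar\mu-\nu}{-s}\Big(1+\frac{t}{t_*}\Big)^{-\frac{\gamma+s}{2(s-1)}},\qquad
t_*:=C\bigg(\frac{\hn{\bar\mu-\nu}{\gamma}}{\hn{\bar\mu-\nu}{-s}}\bigg)^{\frac{2(s-1)}{\gamma+s}}.\label{eq:decay}
\end{gather}
\end{thm}

Since $\hn{\bar\mu-\nu}{\gamma}\le M$, it follows, for a larger $C$ with the same dependence, that
\begin{equation}\label{eq:uniform}
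\nm{\mu_t}{H^\gamma}\le C,\qquad
\hn{\mu_t-\nu}{-s}\le\Big(\hn{\bar\mu-\nu}{-s}^{-\frac{2(s-1)}{\gamma+s}}+\frac tC\Big)^{-\frac{\gamma+s}{2(s-1)}},
\end{equation}
and, interpolating between \eqref{eq:high} and \eqref{eq:decay}, that
\[
\hn{\mu_t-\nu}{\gamma'}\le C^{\frac{\gamma'+s}{\gamma+s}}\hn{\bar\mu-\nu}{-s}^{\frac{\gamma-\gamma'}{\gamma+s}}(1+t/t_*)^{-\frac{\gamma-\gamma'}{2(s-1)}}\qquad\forall\gamma'\in[-s,\gamma].
\]
The hypotheses are weaker than those of \cite[Theorem 1.4]{CCCF26a}, where $\nu\in H^{\gamma+s}$. In Remark~\ref{rmk:eps} we show that \eqref{eq:uniform} even holds for $\nu\in H^{\gamma+\eps}$, as anticipated in \cite[Remark 3.4]{CCCF26a}.

\begin{rmk}[On the time scale]\label{rmk:time}
The statement printed in \cite[Theorem 1.4]{CCCF26a} has, in place of $t_*$, a constant that does not depend on the initial discrepancy. The estimate derived in its proof \cite[Section 3.2]{CCCF26a} is \eqref{eq:decay}: the number $K$ there equals $1/t_*$ up to a constant factor. The later result \cite{CCCF26b} is likewise stated in the form \eqref{eq:uniform}. The theorem has to be read in this way, because the literal version is false.

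Indeed, take $\nu=1$ and $\bar\mu=1+a_n\cos(2\pi nx_1)$, with $a_n>0$ chosen so that $\nm{\bar\mu}{H^\gamma}=2$. Then $a_n\to0$, so $\hn{\bar\mu-\nu}{-s}\to0$, and $\frac12\le\bar\mu\le2$ for large $n$. By the dissipation identity \eqref{eq:E} below, $E(t)=\hn{\mu_t-\nu}{-s}^2$ satisfies
\[
-E'(0)\le4\nm{v_0}{L^2}^2=4(2\pi n)^{2-2s}E(0).
\]
If the inequality in \eqref{eq:decay} holds with some time scale $t_0$, then differentiating at $t=0$ gives $-E'(0)\ge E(0)/t_0$. Hence $t_0\ge\frac14(2\pi n)^{2s-2}$, which is unbounded in $n$. For these data $t_*=C(2\pi n)^{2s-2}$, so our time scale is optimal up to the constant.
\end{rmk}

\subsection{Ideas of the proof}

Let $\sigma=\mu-\nu$, $E=\hn{\sigma}{-s}^2$, and $D=(-\Delta)^{1/2}$. We keep the outer scheme of \cite{CCCF26a}. While $\mu_t$ is bounded below and bounded in $H^\gamma$, interpolation gives a \L ojasiewicz inequality, and hence the decay of $E$. A continuity argument must then preserve these bounds, and the difficulty lies in the $H^\gamma$ bound.

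The function $u=D^\gamma\sigma$ solves
\[
\partial_tu+\diver(uv)=-\mu D^{2-2s}u-g,
\]
where $g$ is controlled by slightly fewer than $\gamma+1$ derivatives of $v$. The term $\mu D^{2-2s}u$ contains exactly $\gamma+1$ of them, and we need to use its sign. When it is tested against $u$, the sign appears only after commuting a fractional derivative with a variable coefficient. We test against $u/\mu$ instead. The coefficient cancels, and so does the transport term, because $u$ and $\mu$ are carried by the same field:
\[
\frac12F'=-\hn{u}{1-s}^2-\int\frac{gu}{\mu},\qquad F:=\int\frac{u^2}{\mu}.
\]
We discard the first term. Interpolation bounds the second by the dissipation of $E$, in the form $F'\le C(F/E)^{1-\theta/2}(-E')$ with $\theta>0$. Thus $F^{\theta/2}+CE^{\theta/2}$ is nonincreasing, which is the required bound.

For comparison, the energy estimate in \cite{CCCF26a} treats the linear and nonlinear terms separately. It uses Kato--Ponce inequalities, transferred to the torus from \cite{Li19}, and the fractional Gagliardo--Nirenberg inequalities of \cite{BM18}. It is proved for smooth solutions, which calls for propagation of H\"older regularity and a stability theorem, and it is closed by inserting the decay rate into Gr\"onwall's inequality. None of these steps is needed here. There is a single remainder, estimated in a few lines in the Appendix, and the computation is valid directly for $H^\gamma$ solutions.

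The two devices we use have precedents. The weight $1/\mu$ is the Hessian of the entropy $\mu\log\mu$, so it is a symmetrizer in the spirit of Friedrichs and Lax \cite{FL71}. Density-weighted Sobolev energies are used for the Euler--Riesz system in \cite{CJ22}, and for uniform targets the same cancellation of the density underlies the entropy inequality of \cite{LR26}. Differentiating a small power of the energy is the argument by which \L ojasiewicz bounded the length of gradient trajectories \cite{Loj84}.

\section{Well-posedness theory}

This section fixes the notation, collects the elementary facts we use, and proves Proposition~\ref{prop:lwp}.

\subsection{Preliminaries}

\paragraph{Sobolev spaces.}
Integrals are over $\T^d$ unless otherwise indicated. We write $f=\sum_k\hat f_ke^{ik\cdot x}$ with $k\in2\pi\Z^d$, and set
\[
D^qf:=\sum_{k\ne0}|k|^q\hat f_ke^{ik\cdot x},\qquad \hn fq:=\nm{D^qf}{L^2}\quad(q\in\R),\qquad \nm f{H^q}:=\nm f{L^2}+\hn fq\quad(q\ge0).
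\]
The map $q\mapsto\hn fq$ is nondecreasing, and it is log-convex by H\"older's inequality. We fix
\[
0<\eta<\min\{1,\gamma-d/2\},\qquad \theta:=\frac{\eta}{\gamma+s}\in(0,1),
\]
and let the constants implicit in $\lesssim$ depend only on $d,s,\gamma,\eta$. Since $\gamma-\eta>d/2$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:emb}
\nm{f-\hat f_0}{L^\infty}\le\sum_{k\neq0}|\hat f_k|\lesssim\hn f{\gamma-\eta}.
\end{equation}
The following product rule is proved in the Appendix.

\begin{lem}\label{lem:leibniz}
For $f\in H^\gamma(\T^d)$ and $v\in H^{\gamma+1}(\T^d;\R^d)$,
\[
D^\gamma\diver(fv)=\diver(vD^\gamma f)+fD^\gamma\diver v+R(f,v),\qquad
\nm{R(f,v)}{L^2}\lesssim\hn f\gamma\hn v{\gamma+1-\eta}.
\]
\end{lem}

\paragraph{The active-scalar equation.}
Let $\nu\in\mathscr P\cap H^\gamma$, let $\mu$ be a solution, and put $\sigma_t:=\mu_t-\nu$. The velocity has zero mean, and
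\begin{equation}\label{eq:v}
\diver v=D^{2-2s}\sigma,\qquad \hn vq=\hn\sigma{q+1-2s}.
\end{equation}
Being weakly continuous and locally bounded in $H^\gamma$, the curve $\mu$ is continuous in $H^{\gamma-\eta}$. By \eqref{eq:emb} and \eqref{eq:v}, the functions $\mu$, $v$, and $\nabla v$ are therefore continuous on $[0,T)\times\T^d$. In particular $\sigma\in C^1([0,T);\dot H^{-1})$ by \eqref{eq:PDE}. Hence $E(t):=\hn{\sigma_t}{-s}^2$ is $C^1$ on $[0,T)$, with
\begin{equation}\label{eq:E}
E'=2\int\nabla D^{-2s}\sigma\cdot v\,\mu=-2\int|v|^2\mu .
\end{equation}

Let $X_t$ be the flow of $v$, and $J_t:=\det\nabla X_t>0$. Suppose that $u,f\in L^\infty_{\loc}([0,T);L^2)$, that $u$ is weakly continuous in time, and that $\partial_tu+\diver(uv)=f$. For smooth $\varphi$, the function $\varphi\circ X_t^{-1}$ is $C^1$ in $(t,x)$ and is annihilated by $\partial_t+v\cdot\nabla$. Using it as a test function and changing variables, we obtain the usual representation along characteristics:
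\begin{equation}\label{eq:char}
(u_t\circ X_t)J_t=u_0+\int_0^t(f_r\circ X_r)J_r\,dr,\qquad\text{and in particular}\qquad(\mu_t\circ X_t)J_t=\bar\mu .
\end{equation}
The sign of $\mu$ has not been used in this paragraph.

\subsection{Local well-posedness}

The arguments are standard: Galerkin approximation for existence, and the $\dot H^{-1}$ energy method (see \cite[Section 6.2.2]{Ser24}) for uniqueness.

\begin{proof}[Proof of Proposition~\ref{prop:lwp}]
\textbf{Step 1:} We construct a local solution. Let $\Pi_n$ be the projection onto the frequencies $|k|\le n$, and solve the finite-dimensional ODE
\[
\partial_t\mu^n=-\Pi_n\diver(\mu^nv^n),\qquad v^n=-\nabla D^{-2s}(\mu^n-\nu),\qquad\mu_0^n=\Pi_n\bar\mu .
\]
It preserves the mean of $\mu^n$. Put $w:=D^\gamma\mu^n$ and $y:=1+\hn\nu\gamma^2+\nm w{L^2}^2$, so that $\nm{\mu^n}{L^\infty}+\hn{v^n}{\gamma+1}\lesssim y^{1/2}$. By Lemma~\ref{lem:leibniz} and \eqref{eq:emb},
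\[
y'=-\int w^2\diver v^n-2\int w\,\big(\mu^nD^\gamma\diver v^n+R(\mu^n,v^n)\big)\lesssim y^{3/2}.
\]
Thus $\mu^n$ is bounded in $H^\gamma$ and $\partial_t\mu^n$ is bounded in $\dot H^{-1}$, uniformly in $n$, on an interval $[0,T_0]$ with $T_0\gtrsim(1+\hn{\bar\mu}\gamma+\hn\nu\gamma)^{-1}$. By the Arzel\`a--Ascoli theorem, a subsequence converges in $C([0,T_0];H^{\gamma-\eta})$, so that $\mu^n$ and $v^n$ converge uniformly. The limit is bounded in $H^\gamma$, has mass one, and satisfies \eqref{eq:PDE}. It is nonnegative by \eqref{eq:char}.

\smallskip\noindent
\textbf{Step 2:} We prove uniqueness. Given two solutions $\mu,\tilde\mu$ with velocities $v,\tilde v$, write $\mu-\tilde\mu=-\Delta\psi$. Then $\psi\in H^2$, and $\nm{v-\tilde v}{L^2}\le\nm{\nabla\psi}{L^2}$ because $s>1$. Integrating by parts,
\begin{align*}
\frac12\frac d{dt}\nm{\nabla\psi}{L^2}^2
&=\int\nabla\psi\cdot\big(-v\Delta\psi+\tilde\mu(v-\tilde v)\big)\\
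&=\int\Big(\nabla v:\nabla\psi\otimes\nabla\psi-\tfrac12|\nabla\psi|^2\diver v+\tilde\mu\nabla\psi\cdot(v-\tilde v)\Big)
\lesssim\big(\nm{\nabla v}{L^\infty}+\nm{\tilde\mu}{L^\infty}\big)\nm{\nabla\psi}{L^2}^2 .
\end{align*}
By Gr\"onwall's inequality $\mu=\tilde\mu$ wherever both are defined, so all solutions glue into a unique maximal one. If $T<\infty$ and $\hn{\mu_t}{\gamma}$ were bounded, Step~1 applied at a time close to $T$ would extend it beyond $T$.
\end{proof}

\section{Quantitative convergence results}

We first derive the weighted energy estimate, and then combine it with \eqref{eq:E} to prove Theorem~\ref{thm:main}.

\subsection{The weighted energy estimate}

\begin{lem}\label{lem:F}
Let $\bar\mu\in\mathscr P\cap H^\gamma$ with $\min\bar\mu>0$, let $\nu\in\mathscr P\cap H^{\gamma+1}$, and let $\mu$ be a solution of \eqref{eq:PDE}. Then $\mu>0$, the function $F(t):=\int|D^\gamma\sigma_t|^2/\mu_t$ is locally Lipschitz on $[0,T)$, and for a.e.\ $t$,
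\begin{equation}\label{eq:F}
F'\lesssim\frac{\hn\mu\gamma+\hn\nu{\gamma+1}}{\min\mu}\,\hn v{\gamma+1-\eta}\,\hn\sigma\gamma .
\end{equation}
\end{lem}

\begin{proof}
Let $u:=D^\gamma\sigma$. Applying $D^\gamma$ to \eqref{eq:PDE}, and using Lemma~\ref{lem:leibniz} and \eqref{eq:v}, we find
\[
\partial_tu+\diver(uv)=f:=-\mu D^{2-2s}u-g,\qquad g:=R(\mu,v)+\diver(vD^\gamma\nu).
\]
Since $\nm v{C^1}\lesssim\hn v{\gamma+1-\eta}$ by \eqref{eq:emb}, we have
\begin{equation}\label{eq:g}
\nm g{L^2}\lesssim\big(\hn\mu\gamma+\hn\nu{\gamma+1}\big)\hn v{\gamma+1-\eta}.
\end{equation}
In particular $f\in L^\infty_{\loc}([0,T);L^2)$. By \eqref{eq:char}, $\mu$ is positive, and $U_t:=(u_t\circ X_t)J_t$ is a locally Lipschitz curve in $L^2$ with derivative $(f_t\circ X_t)J_t$. As $(\mu_t\circ X_t)J_t=\bar\mu$, a change of variables gives $F(t)=\int U_t^2/\bar\mu$. Hence $F$ is locally Lipschitz, and changing variables back,
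\[
\frac12F'=\int\frac{U_t\,(f_t\circ X_t)J_t}{\bar\mu}=\int\frac{uf}{\mu}
=-\hn u{1-s}^2-\int\frac{gu}{\mu}\le\frac{\nm g{L^2}\hn\sigma\gamma}{\min\mu}.
\]
Together with \eqref{eq:g}, this is \eqref{eq:F}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Constants denoted by $C$ or $C_0$ depend only on $d,s,\gamma,\alpha,M$. By \eqref{eq:v} and \eqref{eq:E} we have $-2\nm{\mu}{L^\infty}E\le E'\le0$. Hence $0<E\le\delta^2$ and $F>0$ on $[0,T)$.

\smallskip\noindent
\textbf{Step 1:} We record three interpolation inequalities. Put
\[
Q:=\frac{\hn\sigma\gamma}{\hn\sigma{-s}}=\frac{\hn v{\gamma+2s-1}}{\hn v{s-1}},\qquad b:=\frac{s-1}{\gamma+s}.
\]
The function $q\mapsto\log\hn vq$ is convex. For $0<q\le\gamma+2s-1$, its mean slope on $[0,q]$ is therefore at most its mean slope on $[s-1,\gamma+2s-1]$, that is,
\[
\hn vq\le Q^{\frac q{\gamma+s}}\nm v{L^2}.
\]
Taking $q=\gamma+1-\eta$, $q=\gamma+2s-1$, and $q=s-1$, we obtain
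\begin{equation}\label{eq:interp}
\hn v{\gamma+1-\eta}\hn\sigma\gamma\le Q^{2-\theta}\nm v{L^2}^2,\qquad E\le Q^{2b}\nm v{L^2}^2 .
\end{equation}
Moreover, by \eqref{eq:emb} and log-convexity,
\begin{equation}\label{eq:sup}
\nm\sigma{L^\infty}\lesssim\hn\sigma{\gamma-\eta}\le\delta^\theta\hn\sigma\gamma^{1-\theta}.
\end{equation}

\smallskip\noindent
\textbf{Step 2:} We prove \eqref{eq:high} and global existence. Let $A:=M^2/\alpha$, so that $F(0)\le A$. Let $\tau\le T$ be the largest time such that
\begin{equation}\label{eq:boot}
F(t)\le2A\qquad\text{and}\qquad\nm{\sigma_t}{L^\infty}\le\alpha/2\qquad\forall t\in[0,\tau).
\end{equation}
Both quantities are continuous in time, so $\tau>0$ for small $\delta$ by \eqref{eq:sup}. On $[0,\tau)$ we have $\alpha/2\le\mu\le C$, and consequently
\begin{equation}\label{eq:cons}
\hn\sigma\gamma^2\le CF\le C,\qquad -E'\ge\alpha\nm v{L^2}^2 .
\end{equation}
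Combining \eqref{eq:F}, \eqref{eq:interp}, and \eqref{eq:cons}, we get
\begin{equation}\label{eq:key}
F'\le CQ^{2-\theta}\nm v{L^2}^2\le C_0\,(F/E)^{1-\theta/2}(-E')\qquad\text{a.e.\ on }[0,\tau).
\end{equation}
This says that $F^{\theta/2}+C_0E^{\theta/2}$ is nonincreasing. Therefore
\begin{equation}\label{eq:lyap}
F(t)^{\theta/2}\le F(0)^{\theta/2}+C_0E(0)^{\theta/2}\le A^{\theta/2}+C_0\delta^\theta\qquad\forall t\in[0,\tau).
\end{equation}
Also $\nm{\sigma_t}{L^\infty}\le C\delta^\theta$ on $[0,\tau)$, by \eqref{eq:sup} and \eqref{eq:cons}. We fix $\delta$ so small that these bounds give $F\le\frac32A$ and $\nm\sigma{L^\infty}\le\alpha/4$. By continuity, $\tau=T$.

Since $F(0)+E(0)\le C\hn{\sigma_0}\gamma^2$, the first inequality in \eqref{eq:lyap} and \eqref{eq:cons} give \eqref{eq:high} on $[0,T)$. Proposition~\ref{prop:lwp} then shows that $T=\infty$.

\smallskip\noindent
\textbf{Step 3:} We deduce the decay. By \eqref{eq:cons} and \eqref{eq:interp}, $-E'\ge\alpha E^{1+b}\hn\sigma\gamma^{-2b}$. Using \eqref{eq:high},
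\[
(E^{-b})'\ge\alpha b\,\hn{\sigma_t}\gamma^{-2b}\ge C^{-1}\hn{\sigma_0}\gamma^{-2b}=\frac{E(0)^{-b}}{t_*}.
\]
Integrating, we find $E(t)\le E(0)(1+t/t_*)^{-1/b}$, which is \eqref{eq:decay}.
\end{proof}

\begin{rmk}[Less regular targets]\label{rmk:eps}
Let $\eps>0$. Global existence and \eqref{eq:uniform} remain true if $\nm\nu{H^{\gamma+1}}$ is replaced by $\nm\nu{H^{\gamma+\eps}}$ in the hypotheses, with constants depending also on $\eps$. To see this, choose $\eta\le\eps$ and redefine
\[
u:=D^\gamma\mu,\qquad F:=1+\int\frac{u^2}{\mu},\qquad A:=1+\frac{M^2}{\alpha}.
\]
Now $\partial_tu+\diver(uv)=-\mu D^{\gamma+2-2s}\sigma-R(\mu,v)$, and the proof of Lemma~\ref{lem:F} gives
\[
\frac12F'=-\hn\sigma{\gamma+1-s}^2-\int D^{\gamma+\eta}\nu\;D^{\gamma+2-2s-\eta}\sigma-\int\frac{uR(\mu,v)}{\mu}.
\]
Under \eqref{eq:boot}, the bounds \eqref{eq:cons} still hold. Hence, by \eqref{eq:v}, Lemma~\ref{lem:leibniz}, \eqref{eq:interp}, and $F\ge1$,
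\[
F'\le C\hn v{\gamma+1-\eta}\le C\hn\sigma\gamma^{1-\theta}E^{\theta/2-1}\nm v{L^2}^2\le C_0\,(F/E)^{1-\theta/2}(-E').
\]
This is the conclusion of \eqref{eq:key}, so Step~2 gives $\tau=T=\infty$ and $\hn{\sigma_t}\gamma\le C$. Step~3 then gives $(E^{-b})'\ge1/C$, and \eqref{eq:uniform} follows.
\end{rmk}

\appendix
\section*{Appendix}
\refstepcounter{section}

\subsection{A product rule on the $d$-dimensional torus}

We use the classical method of bounding the symbol pointwise.

\begin{proof}[Proof of Lemma~\ref{lem:leibniz}]
Each product in the statement has both factors in $L^2$, so its Fourier coefficients are absolutely convergent convolutions. Writing $R=R(f,v)$ and $P(\xi):=|\xi|^\gamma\xi$, we have
\[
\hat R_k=i\sum_{m+l=k}\hat f_m\;p(m,l)\cdot\hat v_l,\qquad p(m,l):=P(m+l)-P(m)-P(l)-|m|^\gamma l .
\]
Since $|\nabla P(\xi)|\lesssim|\xi|^\gamma$, the mean value theorem at the larger of $m$ and $l$ gives
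\[
|P(m+l)-P(m)-P(l)|\lesssim\max\{|m|,|l|\}^\gamma\min\{|m|,|l|\}.
\]
If $|m|\le|l|$, then $|m||l|^\gamma\le|m|^\eta|l|^{\gamma+1-\eta}$, because $\eta<1$. Thus in all cases
\[
|p(m,l)|\lesssim|m|^\gamma|l|+|m|^\eta|l|^{\gamma+1-\eta}.
\]
By Parseval's identity and Young's inequality $\nm{a*c}{\ell^2}\le\nm a{\ell^2}\nm c{\ell^1}$,
\[
\nm R{L^2}\lesssim\hn f\gamma\sum_l|l||\hat v_l|+\hn v{\gamma+1-\eta}\sum_m|m|^\eta|\hat f_m| .
\]
By \eqref{eq:emb} applied to $Dv$ and to $D^\eta f$, the two sums are $\lesssim\hn v{\gamma+1-\eta}$ and $\lesssim\hn f\gamma$, respectively.
\end{proof}

\end{document}
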